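\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor}
\definecolor{darkblue}{rgb}{0,0,0.7}
\usepackage[colorlinks=true,linkcolor=darkblue,citecolor=darkblue]{hyperref}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\NC}{\mathrm{NC}}\newcommand{\Park}{\mathrm{Park}}
\newcommand{\bw}{\mathbf w}\newcommand{\T}{\mathsf T}\newcommand{\Z}{\mathsf Z}
\newcommand{\Wall}{\mathcal W}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}\DeclareMathOperator{\Real}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
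\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Noncrossing models for posh parking spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $W$ be an irreducible well-generated complex reflection group with Coxeter element $c$ and Coxeter number $h$. For $p$ coprime to $h$, the posh parking space of degree $p$ is a permutation module exactly when $c^p$ is conjugate to $c$. For every such $p\ge 1+h/2$, we construct the underlying $W$-set uniformly from chains of noncrossing partitions. For every such $p\ge1$, we obtain a set of chains counted, without signs, by the rational Catalan number. When $p\equiv1\pmod h$, the construction recovers the Fuss noncrossing parking functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $W\subseteq\mathrm U(V)$ be an irreducible well-generated complex reflection group of rank $r$, with invariant degrees $d_1\le\dots\le d_r=h$ and exponents $e_i\defeq d_i-1$. The Hermitian form on $V$ is linear in its first argument. Put $\zeta\defeq\exp(2\pi i/h)$. Fix a \defn{Coxeter element} $c$ and a unit vector $v$, lying on no reflecting hyperplane, with $cv=\zeta v$.

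J.~Stack and N.~Williams~\cite{SW} call the quotient $A_\Theta$ of $\mathrm{Sym}(V^*)$ by a faithful $W$-stable system of parameters $\Theta$ of degree $p$ a \defn{posh parking space}. One exists whenever $\gcd(p,h)=1$. In these degrees they prove that $A_\Theta$ is a permutation module if and only if $c^p$ is conjugate to $c$, and that its character is then $g\mapsto p^{\dim V^g}$~\cite[Corollary~1.9]{SW}. We call a positive integer $p$ \defn{untwisted} if $\gcd(p,h)=1$ and $c^p$ is conjugate to $c$. Their proof uses characters and does not exhibit the set being permuted. Finding that set is the project proposed in~\cite[Remark~1.10]{SW}. We carry it out for all but finitely many untwisted degrees of each group.

\subsection{Rational noncrossing chains}

For $g\in W$, let $\ell(g)$ be its reflection length, $M(g)\defeq\operatorname{im}(1-g)$ its \defn{moved space}, and $W_g$ the pointwise stabilizer of $V^g$. Write $u\le u'$ if $\ell(u)+\ell(u^{-1}u')=\ell(u')$. The \defn{noncrossing partitions} are the elements of $\NC\defeq\{u:u\le c\}$, and $T_c$ denotes the set of reflections in $\NC$. If $u\le u'\le c$, then
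\[
 V=M(u)\oplus M(u^{-1}u')\oplus M(u'^{-1}c),
\]
and we write $\pr_{u,u'}$ for the projection onto the middle summand. For $t\in T_c$, let $a_t\in M(t)$ be the root normalized by $\langle a_t,v\rangle=1$. Each $w\in\NC$ then has a real polyhedral cone
\[
 C_w\defeq\sum_{t\in T_c,\ t\le w}\R_{\ge0}\,a_t\ \subseteq M(w).
\]

\begin{definition}\label{def:chain}
Let $\gamma$ be a path in $V$. A \defn{$\gamma$-chain} from $u$ to $u'$ is a chain $u=u_0<u_1<\dots<u_k=u'$ in $\NC$, with $k\ge0$, together with times $\tau_1<\dots<\tau_k$ such that
\[
 \pr_{u_{j-1},u_j}\gamma(\tau_j)\in C_{u_{j-1}^{-1}u_j}\qquad(1\le j\le k).
\]
\end{definition}

If $p$ is untwisted, then $c$ has an eigenvector $v_p$ with eigenvalue $\zeta^p$ that lies on no reflecting hyperplane. We rescale $v_p$ so that the real line $v_p+i\R v$ misses $M(u)$ for all $u<c$. This excludes only finitely many arguments of the scalar; see Section~\ref{sec:walls}. For $p\ge1+h/2$, put $\vartheta\defeq 2\pi(p-1)/h-\pi\ge0$ and define
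\[
 \gamma_p(\tau)\defeq
 \begin{cases}
 v_p+i\tau v&\text{if }\tau\le0,\\
 e^{i\tau}v_p&\text{if }0\le\tau\le\vartheta,\\
 e^{i\vartheta}v_p+i(\tau-\vartheta)v&\text{if }\tau\ge\vartheta.
 \end{cases}
\]

\begin{definition}\label{def:park}
A \defn{$p$-noncrossing chain} is a $\gamma_p$-chain ending at $c$. Its first element $u_0$ is its \defn{base}. A \defn{$p$-noncrossing parking function} is a $p$-noncrossing chain together with a coset in $W/W_{u_0}$. The group $W$ acts on the set $\Park_p(W)$ of these pairs by translating the coset.
\end{definition}

Each possible step $u<u'$ is available at only finitely many times, which are found by linear algebra. Thus $\Park_p(W)$ is a finite and explicit set.

\begin{example}\label{ex:fuss}
Let $p=mh+1$ with $m\ge1$, and take $v_p=v$. The path $\gamma_p$ stays in $\C v$ and sweeps $m$ times through the right half-plane. By Proposition~\ref{prop:monodromy}, each sweep carries exactly one chain between any two comparable elements. So $p$-noncrossing chains correspond to multichains $u_0\le u_1\le\dots\le u_m=c$, and $\Park_p(W)$ is the Fuss noncrossing parking space of~\cite{ARR,Rhoades,Stack}.
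\end{example}

\begin{example}\label{ex:dihedral}
Let $W=I_2(h)$ and $p=2h-1$. For a suitable eigenvector $v'$ of $c$ orthogonal to $v$, the normalized roots are $v+\zeta^jv'$, and the corresponding reflections satisfy $c=t_jt_{j+1}$. Here $v_p\in\C v'$. Expanding $\gamma_p(\tau)$ in two consecutive roots shows that the one-step chains $t_j<c$ are indexed by $2h-2$ consecutive integers $j$. Exactly the last $h-1$ of them extend to chains $1<t_j<c$, and the step $1<c$ never occurs. Including the chain with $k=0$, we find
\[
 |\Park_p(W)|=1+(2h-2)\,h+(h-1)\,2h=p^2.
\]
\end{example}

Our main result identifies this $W$-set.

\begin{theorem}\label{thm:main}
Let $W$ be an irreducible well-generated complex reflection group, and let $p\ge1+h/2$ be untwisted. Then each $g\in W$ has exactly $p^{\dim V^g}$ fixed points in $\Park_p(W)$. Consequently
\[
 \C[\Park_p(W)]\cong A_\Theta
\]
as ungraded $W$-modules, for every posh parking space $A_\Theta$ of degree $p$.
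\end{theorem}

Counting orbits gives rational Kreweras and Catalan objects. The Catalan statement has no lower bound on $p$. For an intersection $X$ of reflecting hyperplanes, let $W_X$ be its pointwise stabilizer and $\chi_X$ the characteristic polynomial of the reflection arrangement restricted to $X$.

\begin{corollary}\label{cor:catalan}
Let $p$ be untwisted.
\begin{enumerate}
\item If $p\ge1+h/2$, the number of $p$-noncrossing chains with $V^{u_0}$ in the $W$-orbit of $X$ is $\chi_X(p)/[N_W(W_X):W_X]$.
\item For every $p\ge1$, the number of $\gamma_{p+h}$-chains from $1$ to $c$ is the rational Catalan number
\[
 \mathrm{Cat}_p(W)=\prod_{i=1}^r\frac{p+e_i}{d_i}.
\]
\end{enumerate}
\end{corollary}

For instance, $\Park_9(G_{24})$ has $729$ elements in $11$ orbits, and part (2) gives $39$ chains for $E_8$ with $p=7$. Theorem~\ref{thm:main} does not cover the untwisted degrees $p<1+h/2$. We return to them in Section~\ref{sec:questions}.

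\subsection{Earlier models}

Noncrossing parking and Catalan objects were known in the following settings.
\begin{itemize}
\item In the Fuss degrees $p=mh+1$, they are due to D.~Armstrong--V.~Reiner--B.~Rhoades~\cite{ARR} and Rhoades~\cite{Rhoades} for Coxeter groups, and to Stack~\cite{Stack} for well-generated groups. See also T.~Douvropoulos--M.~Josuat-Verg\`es~\cite{DJV}.
\item For the symmetric group, the rational noncrossing partitions of Armstrong--Rhoades--Williams~\cite{ARW} were extended to parking functions with a group action by M.~Bodnar--Rhoades~\cite{BR} and Bodnar~\cite{Bodnar}.
\item For Coxeter groups and all $p$ coprime to $h$, P.~Galashin--T.~Lam--M.-T.~Trinh--Williams~\cite{GLTW} construct Catalan and parking objects from Deodhar subwords. They do not give an action of $W$.
\item For Weyl groups, C.~Defant--Williams~\cite{DW} use the conjugacy of $c^p$ and $c$ to obtain reflection subword models. These are found type by type, and some of those in types $E_7$ and $E_8$ carry signs.
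\item For spetsial groups, W.~Miller~\cite{Miller} obtains the rational Catalan and parking numbers as Hecke algebra traces. He assumes the symmetrizing trace conjecture, since proved in~\cite{CCPP}, and leaves a combinatorial interpretation open.
\end{itemize}
To our knowledge, no uniform noncrossing model for non-real groups was known outside the Fuss degrees.

Our proof has two main steps.
\begin{itemize}
\item The faces of $C_c$ are indexed by noncrossing factorizations (Theorem~\ref{thm:faces}). This follows from the fact that no element of $W$ has an eigenvalue strictly between $1$ and $\zeta$ on the unit circle.
\item As a result, chain counts are the monodromy matrices of a local system. The matrix of $\gamma_p$ is twisted-conjugate to the $\frac{p-1}{h}$th power of the zeta matrix of $\NC$, and this reduces Theorem~\ref{thm:main} to the Fuss degrees.
\end{itemize}
Several ideas are borrowed. Our chains imitate Harder--Narasimhan filtrations and their wall-crossing~\cite{Bridgeland,KS}. Normalizing roots by $v$ imitates the stability condition of H.~Kajiura--K.~Saito--A.~Takahashi~\cite{KST}. A unipotent representation of the pure braid group that sends the full twist to the zeta function appears, for Coxeter groups, in~\cite{DW}. Our arguments are case-free, although some results that we quote from D.~Bessis~\cite{Bessis} rely on the classification.

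\subsection{Outline}
Section~\ref{sec:background} collects background, including the Fuss character formula. Section~\ref{sec:cones} determines the faces of the cones $C_w$. Section~\ref{sec:count} constructs the local system and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:catalan}. Section~\ref{sec:questions} lists what remains open.

\section{Background}\label{sec:background}

\subsection{Noncrossing partitions and heaps}

A factorization is \defn{reduced} if the reflection lengths add. We use the following standard facts; see~\cite[Sections~7 and~8]{Bessis} and~\cite{BW,Ripoll}. For $u,w\in\NC$ we have $\ell(w)=\dim M(w)$, and $u\le w$ if and only if $M(u)\subseteq M(w)$. Any two reduced factorizations of $w$ into reflections are related by \defn{Hurwitz moves}, each of which changes two adjacent factors and preserves their product.

By T.~A.~Springer~\cite[Theorems~3.4 and~4.2]{Springer}, the eigenvalues of $c$ are the $\zeta^{-e_i}$. So $1$ is not an eigenvalue of $c$, and $\zeta$ is a simple one. Moreover, the order of any eigenvalue of any element of $W$ divides some $d_i$. Hence
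\begin{equation}\label{eq:gap}
 \text{no element of $W$ has an eigenvalue $e^{i\theta}$ with $0<\theta<2\pi/h$.}
\end{equation}

Call $w\in\NC\setminus\{1\}$ \defn{irreducible} if it has no reduced factorization $w=w'w''$ into nontrivial factors with $M(w')\perp M(w'')$. Given such a factorization, Hurwitz transitivity puts every reflection below $w$ below $w'$ or $w''$. So every $w$ is a commuting product of irreducible \defn{components}, and $C_w$ is the direct sum of their cones.

A \defn{heap} $\bw=(w_1,\dots,w_k)$ is a reduced factorization of some $w\in\NC$ into irreducible factors. We partially order the factors by the relations $w_i\prec w_j$ for $i<j$ with $M(w_i)\not\perp M(w_j)$. If $I$ is an order ideal and $w_I$ is the product of its members, then $w=w_Iw_{\bw\setminus I}$. The connected components of $\bw$ multiply to the components of $w$. Put $C_\bw\defeq\bigoplus_jC_{w_j}$.

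For a finite poset $P$ and $b\in\R^P$, write $b(I)\defeq\sum_{j\in I}b_j$. The cone dual to the order-preserving functions on $P$ is
\[
 K_P\defeq\{b\in\R^P: b(P)=0,\ b(I)\le0\text{ for all order ideals }I\}.
\]
It is pointed, and it is the product of the cones of the connected components of $P$. If $P$ is connected, then $\dim K_P=|P|-1$. Its facets are then the cones $K_I\times K_{P\setminus I}$, where $I$ is an ideal with $I$ and $P\setminus I$ both nonempty and connected; compare~\cite{Stanley}.

\subsection{The Wall form}

For a unitary operator $g$, define $E_g(x,y)\defeq\langle(1-g)^{-1}x,y\rangle$ for $x,y\in M(g)$. Direct calculation gives
\begin{equation}\label{eq:wall}
 E_g(x,y)+\overline{E_g(y,x)}=\langle x,y\rangle,\qquad
 E_g(x,y)=-\overline{E_g(gy,x)}.
\end{equation}
Suppose $g=g_1g_2$ with $M(g)=M(g_1)\oplus M(g_2)$. Then $E_g$ restricts to $E_{g_i}$ on $M(g_i)$, and $E_g(M(g_1),M(g_2))=0$~\cite{Wall,BW}. We write $E\defeq E_c$. Thus $E$ restricts to $E_w$ for $w\in\NC$, and it vanishes from each earlier factor of a reduced factorization to each later one. By~\eqref{eq:wall}, two subspaces are orthogonal if $E$ vanishes between them in both directions.

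\subsection{The Fuss degrees}\label{sec:fuss}

For $g\in W$ and $u\in\NC$, let $\psi_g(u)$ be the number of fixed points of $g$ on $W/W_u$.

\begin{proposition}\label{prop:fuss}
For every integer $m\ge1$ and every $g\in W$,
\[
 \sum_{u_0\le u_1\le\dots\le u_m=c}\psi_g(u_0)=(mh+1)^{\dim V^g}.
\]
\end{proposition}

This is the character formula studied in~\cite{Rhoades,DJV,Stack}. We include a proof so that every $W$ and $m$ is covered. It uses the following results of Bessis~\cite[Sections~2, 5, 7 and~8, especially Theorem~7.20]{Bessis}; see also~\cite{Ripoll}.
\begin{enumerate}
\item[(B1)] There are basic invariants $f_1,\dots,f_r$ and a homogeneous basis $\xi_1,\dots,\xi_r$ of the invariant vector fields such that $U\defeq(\xi_kf_i)_{i,k}$ has the form $f_r\cdot\mathrm{Id}+U_0(f_1,\dots,f_{r-1})$. The determinant of $U$ is the discriminant.
\item[(B2)] Put $D\defeq\partial/\partial f_r$, and let $y\in V/W$. The multiplicity of $\nu$ as an eigenvalue of $U(y)$ is the rank of the stabilizer of a point over $y-\nu D$. Stabilizers are well-generated.
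\item[(B3)] The points $y$ at which all eigenvalues of $U(y)$ lie in $\{0,\dots,m\}$ are in bijection with the multichains $u_0\le\dots\le u_m=c$. The stabilizer of a point over $y$ is conjugate to $W_{u_0}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:fuss}]
\emph{Local structure.}
Let $x\in V$ have stabilizer $\prod_aW_a$, where $W_a$ is irreducible of rank $r_a$ with top invariant $g_a$ of degree $h_a$. Let $X$ be its fixed space. The invariant vector fields span $X$ at $x$, and $X\to V/W$ is an immersion at $x$. So the image of $U$ is the tangent space of the stratum, and (B2) shows that $U$ is everywhere diagonalizable. The lowest-order term of the discriminant at the image of $x$ is a multiple of $\prod_ag_a^{r_a}$. By (B2), therefore, $dg_a(D)\ne0$ for each $a$. In particular, $D$ has a nonzero component in every eigenspace of $U(y)$, for every $y$.

Now let $\eta$ be an invariant vector field vanishing at $x$. Its linearization preserves $X$ and acts on the reflection representation of $W_a$ by a scalar $\eta_a$. The linearization of its image in $V/W$ preserves the tangent space of the stratum. It acts triangularly on the conormal space, with eigenvalues $\eta_ad$ for the degrees $d$ of $W_a$, and $dg_a$ is an eigenvector with eigenvalue $\eta_ah_a$. So $\eta$ is nondegenerate at $x$ if and only if its image is.

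\emph{A vector field.}
Put $q(z)\defeq z(z-1)\cdots(z-m)$, and let $\Xi$ be the invariant vector field with image $q(U)D$. By the above, $\Xi$ vanishes exactly over the points in (B3). Its top homogeneous part has degree $mh+1$ and image $U^{m+1}D$, so that part vanishes only at the origin.

Let $y$ be a point as in (B3), and let $P_j$ be the spectral projection of $U(y)$ for the eigenvalue $j$. The linearization of $q(U)D$ at $y$ is $\sum_jq'(j)L_j$, where $L_j(\xi)\defeq P_j\,dU(\xi)\,P_jD$. The map $L_j$ is the linearization at $y-jD$ of $\eta=\sum_k(P_jD)_k\,\xi_k$, followed by $P_j$. Here $\ker P_j$ is the tangent space of the stratum through $y-jD$, so $L_j$ kills it. Since $dU(D)=\mathrm{Id}$, we have $L_j(D)=P_jD$. Applying $dg_a$ gives $\eta_ah_a=1$ for every $a$. Hence $L_j$ is invertible on $\operatorname{im}P_j$, and every zero of $\Xi$ is nondegenerate.

The field $\Xi$ is tangent to $V^g$. By B\'ezout's theorem it has $(mh+1)^{\dim V^g}$ zeros there. By (B3), this number is the sum in the proposition.
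\end{proof}

\section{Cones of noncrossing roots}\label{sec:cones}

Write $v^*(x)\defeq\langle x,v\rangle$. Since $v^*(a_t)=1$, every $C_w$ is a pointed cone on which $v^*$ is real.

\subsection{An inequality between roots}

\begin{lemma}\label{lem:ineq}
Let $s,t\in T_c$. Then $\Imag E(a_t,a_t)\ge0$. If $s\ne t$ and $E(a_s,a_t)\ne0$, then
\[
 \Imag E(a_s,a_t)>\max\{\Imag E(a_s,a_s),\ \Imag E(a_t,a_t)\}.
\]
\end{lemma}

\begin{proof}
For $g\in W$ and $0\le\theta<2\pi/h$, consider the form
\[
 H_\theta\defeq-i\,\bigl(E_{e^{-i\theta}c}-E_g\bigr)\quad\text{on }M(g).
\]
It is Hermitian by~\eqref{eq:wall}. If $y$ lies in its radical, then $x\defeq(1-e^{-i\theta}c)^{-1}y$ satisfies $(1-g)x=y$, so $g^{-1}cx=e^{i\theta}x$. By~\eqref{eq:gap}, $H_\theta$ is therefore nondegenerate for $\theta>0$.

On an eigenvector of $c$ with eigenvalue $e^{i\alpha}$, where $2\pi/h\le\alpha<2\pi$, the operator $(1-e^{-i\theta}c)^{-1}$ acts by $\frac12+\frac i2\cot\frac{\alpha-\theta}2$. So $H_\theta(y,y)$ is strictly increasing in $\theta$ for $y\ne0$. As $\theta\to2\pi/h$, it tends to $+\infty$ if $v^*(y)\ne0$, while $H_\theta(y,y')$ stays bounded if $v^*(y)=0$.

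Take $g=t^{-1}$. Then $H_0(a_t,a_t)=2\Imag E(a_t,a_t)$. Since $H_\theta(a_t,a_t)$ tends to $+\infty$ without vanishing for $\theta>0$, this number is nonnegative.

Now take $g=st^{-1}$, so that $M(g)$ has basis $a_s,a_t$. We have
\[
 H_0(a_s,a_s)=0,\qquad H_0(a_t,a_t)=2\Imag E(a_t,a_t),\qquad H_0(a_s,a_t)=-iE(a_s,a_t).
\]
Thus $\det H_0<0$, and so $\det H_\theta<0$ for all $\theta$. Put $y\defeq a_s-a_t$, so that $v^*(y)=0$. As $\theta\to2\pi/h$,
\[
 H_\theta(y,y)<\frac{|H_\theta(y,a_s)|^2}{H_\theta(a_s,a_s)}\longrightarrow0 .
\]
Strict monotonicity gives $0>H_0(y,y)=2\Imag E(a_t,a_t)-2\Imag E(a_s,a_t)$. The other inequality follows in the same way from $g=s^{-1}t$.
\end{proof}

For $s\in T_c$, define a linear form and a closed sector by
\[
 \omega_s(y)\defeq\overline{E(a_s,y)/E(a_s,v)},\qquad
 \Sigma\defeq\{0\}\cup\{z\in\C:|\arg z|\le\pi/2-\pi/h\}.
\]
Then $\omega_s(v)=1$ and $\ker\omega_s=M(s^{-1}c)$. More generally, $M(u)=\bigcap_{s\le cu^{-1}}\ker\omega_s$.

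\begin{corollary}\label{cor:sector}
We have $\omega_s(a_t)\in\Sigma$ for all $s,t\in T_c$. For each $u\in\NC$, the cone $C_u$ is a face of $C_c$.
\end{corollary}

\begin{proof}
Since $\Real E(a_t,a_t)=|a_t|^2/2$, Lemma~\ref{lem:ineq} shows that every nonzero $E(a_s,a_t)$ has argument in $[0,\pi)$. We have $ca_t=\zeta a_{ctc^{-1}}$, so~\eqref{eq:wall} gives
\[
 E(a_s,a_t)=-\bar\zeta\,\overline{E(a_{ctc^{-1}},a_s)}.
\]
Hence these arguments lie in $[0,\pi-2\pi/h]$. The first claim follows because $E(a_s,v)=(1-\zeta)^{-1}$ has argument $\pi/2-\pi/h$. The form $\sum_{s\le cu^{-1}}\Real\omega_s$ is then nonnegative on all $a_t$, and vanishes exactly for $t\le u$.
\end{proof}

\subsection{From local to global convexity}

We need a polyhedral version of the theorem that closed, locally convex hypersurfaces are convex~\cite{vH}.

Let $L$ be a real vector space. Let $\mathcal S$ be a finite set of polyhedral cones of codimension one in $L$, and for each $F\in\mathcal S$ fix a linear form $\lambda_F$ whose kernel is spanned by $F$. A \defn{cell} is a face of a member of $\mathcal S$. The \defn{star} of a cell $G$ is the set of members having $G$ as a face. Join two members of the star if they share a cell of codimension two containing $G$, and call the resulting connected components the \defn{sheets} at $G$. A sheet is \defn{convex} if, modulo the span of $G$, its members are the facets of a pointed cone defined by the inequalities $\lambda_F\ge0$. Codimensions are taken in $L$.

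\begin{lemma}\label{lem:local}
Suppose that
\begin{enumerate}
\item[(i)] the star of each cell of codimension two is a convex sheet;
\item[(ii)] every sheet at a cell of codimension three is convex; and
\item[(iii)] for each cell $G$, some linear form vanishes on $G$ and is positive on $F\setminus G$ for all $F$ in the star of $G$.
\end{enumerate}
Then every sheet is convex.
\end{lemma}

\begin{proof}
We induct on the codimension of $G$. After passing to the quotient by $G$, we may assume that $G=0$, that $\dim L\ge4$, and that $\mathcal S$ is a single sheet. Slicing by the form in (iii), we view the members as polytopes in an affine space of dimension $n\ge3$.

A \emph{corner} is a vertex together with a sheet at that vertex. By induction it bounds a pointed cone. Let $N$ be the dual cone, consisting of the linear forms that are minimized on the corner at its vertex. A facet of $N$ corresponds to an edge of the corner. The members of the corner containing this edge determine a corner at its other endpoint, whose dual cone has the same facet and lies on the opposite side. Glue all the dual cones along these facets.

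A face of $N$ of codimension two corresponds to a polygon $Q$, which is a face of some member $F$ of the corner. The cones glued around it belong to the corners containing $F$ at the vertices of $Q$. Since $Q$ is convex, they close up after exactly one turn. Therefore, away from finitely many cones of codimension three, the glued space is a covering of the dual space $\R^n$. The base of this covering is simply connected. The total space is connected because $\mathcal S$ is one sheet. So the cones $N$ tile $\R^n$.

A generic linear form is thus locally minimal at exactly one corner, and that corner must be at its global minimum. Hence every form in $N$ attains its global minimum at the vertex of the corner. In particular, each $\lambda_F$ is nonnegative on all members. By (i), each member is then a whole facet of their convex hull, and the adjacent facets are again members. So the members are all of the facets.
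\end{proof}

\subsection{Faces}

Let $\bw$ be a heap with product $w$. Write $x\in M(w)$ as $\sum_jx_j$ with $x_j\in M(w_j)$, and put $b_\bw(x)\defeq(\Imag v^*(x_j))_j\in\R^\bw$.

\begin{theorem}\label{thm:faces}
Let $w\in\NC$.
\begin{enumerate}
\item If $w$ is irreducible, then $\dim_\R C_w=2\ell(w)-1$.
\item The faces of $C_w$ are the cones $C_\bw$, for heaps $\bw$ whose product is at most $w$.
\item If $\bw$ has product $w$, then the tangent cone of $C_w$ along the relative interior of $C_\bw$ is $b_\bw^{-1}(K_\bw)$.
\item If $\bw$ has product $w$ and $C_\bw\subseteq C_u+C_{u^{-1}w}$ with $u\le w$, then $u=w_I$ for an order ideal $I$ of $\bw$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[($*$)] Suppose that the factors of a heap $\bw$ satisfy (1), and that $C_\bw\subseteq C_u+C_{u'}$ for a reduced product $uu'\in\NC$. Then each factor lies below $u$ or below $u'$, and those below $u$ form an order ideal.
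\end{itemize}
Indeed, each root $a_t$ of $C_{w_j}$ spans an extreme ray of $C_c$ by Corollary~\ref{cor:sector}, so it lies in $M(u)$ or in $M(u')$. If both cases occurred for one $j$, then $C_{w_j}$ would lie in the sum of real hyperplanes of two complementary subspaces of $M(w_j)$, contradicting (1). If $w_i\le u'$ and $w_j\le u$ with $i<j$, then $E$ vanishes between their moved spaces in both directions, so these spaces are orthogonal. This proves ($*$).

In particular, (4) follows from (1). We prove (1)--(3) by induction on $n\defeq\ell(w)$. They pass to products of components and are clear for $n\le1$, so let $w$ be irreducible with $n\ge2$.

\emph{The candidate facets.}
Put $L\defeq\{x\in M(w):\Imag v^*(x)=0\}$, of dimension $2n-1$. Let $\mathcal S$ consist of the cones $F=C_u\oplus C_{u'}$, where $w=uu'$ is reduced and both factors are irreducible. Put $\lambda_F(x)\defeq-\Imag v^*(x_u)$, where $x=x_u+x_{u'}$. By induction, the members have codimension one in $L$, and every cell has the form $C_\bw$ for a heap with product at most $w$. If this heap has $k$ factors of total length $\rho$, then the cell has codimension
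\[
 2(n-\rho)+k-1 .
\]
We will show that $\mathcal S$ is a convex sheet.

\emph{Cells with $\rho=n$.}
Let $\bw$ have product $w$ and $k\ge2$; it is connected. By ($*$), the star of $C_\bw$ consists of the members with $u=w_I$, where $I$ is an ideal with $I$ and $\bw\setminus I$ nonempty and connected. The map $b_\bw$ identifies $L/\operatorname{span}C_\bw$ with the span of $K_\bw$. By (3) for $u$ and $u'$, it sends this member to the facet $K_I\times K_{\bw\setminus I}$. So the star is a single convex sheet, bounding $K_\bw$. Conditions (i)--(iii) of Lemma~\ref{lem:local} hold at these cells.

\emph{Cells with $\rho<n$.}
Such a cell is a face of $C_{w'}$ for some $w'<w$. By Corollary~\ref{cor:sector} it is a face of $C_w$, which gives (iii).

It has codimension two exactly when it is $C_{w'}$ with $w'$ irreducible of length $n-1$. Write $w=w't=t'w'$. Then $t'=wtw^{-1}$, and $t'\ne t$ because $w$ is irreducible. The star consists of $F=C_{w'}\oplus C_t$ and $F'=C_{t'}\oplus C_{w'}$. The numbers $E(a_t,a_t)$ and $E(a_{t'},a_{t'})$ have a common argument $\varphi\in[0,\pi/2)$. Put $z\defeq E(a_{t'},a_t)$. On $L$ we have
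\[
 \lambda_F(x)=\Imag\frac{E(x,a_t)}{E(a_t,a_t)},\qquad
 \lambda_{F'}(x)=\Imag\frac{E(a_{t'},x)}{E(a_{t'},a_{t'})},
\]
so $\lambda_F(a_{t'})$ and $\lambda_{F'}(a_t)$ both have the sign of $\Imag(e^{-i\varphi}z)$. The vector $wa_t$ is a multiple of $a_{t'}$, and $E(wa_t,a_t)=-\overline{E(a_t,a_t)}$ by~\eqref{eq:wall}. Hence
\[
 |z|^2=|E(a_t,a_t)|\,|E(a_{t'},a_{t'})|.
\]
Lemma~\ref{lem:ineq} now gives $\Imag z>|z|\sin\varphi$, that is, $\varphi<\arg z<\pi-\varphi$. Both signs are positive, which proves (i).

\emph{The case $n=2$.}
The roots $a_t$ with $t\le w$ are the vertices of a convex polygon, by Corollary~\ref{cor:sector} and (i). Let $w=st$. Then $E(a_s,a_t)=0$, whereas $E(a_{s'},a_t)\neq0$ for all other reflections $s'\le w$. By Lemma~\ref{lem:ineq}, the function $\Imag E(\cdot,a_t)$ is smaller at $a_s$ and at $a_t$ than at any other vertex. So $a_s$ and $a_t$ are adjacent. Each vertex lies on two members, so the members are all the sides, and $\mathcal S$ is a convex sheet.

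\emph{The case $n\ge3$.}
A cell of codimension three with $\rho<n$ comes from a heap $(w_1,w_2)$ of total length $n-1$. We count the members $C_u\oplus C_{u'}$ in its star using ($*$). If $w_1\le u$ and $w_2\le u'$, then $u=w_1$ or $u'=w_2$, which gives at most two members. If the factors are orthogonal, there are at most two more with their roles exchanged. In that case they cannot both lie below $u$ or both below $u'$, as $w_1w_2$ is reducible. If they are not orthogonal, the only other possibilities are $u=w_1w_2$ and $u'=w_1w_2$. So the star has at most four members.

By (iii) and (i), each sheet at this cell is the cone over a closed plane polygon that always turns in the same direction. It has at most four sides, so its total turning is less than $4\pi$ and it is convex. This proves (ii).

Finally, $\mathcal S$ is a single sheet. Every member contains a cell $C_{(t_1,\dots,t_n)}$ with $w=t_1\cdots t_n$, and the star of such a cell is one sheet. Two such cells related by a Hurwitz move are either equal or both faces of $C_{(t_1,\dots,t_it_{i+1},\dots,t_n)}$. The latter is a cell because $n\ge3$, so their stars meet. Hurwitz transitivity gives connectedness, and Lemma~\ref{lem:local} shows that $\mathcal S$ is convex.

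\emph{Conclusion.}
Every heap other than $(w)$ with product at most $w$ gives a cell, as we see by extending it to a heap with product $w$. In particular, every $a_t$ with $t\le w$ lies in a member. So $\mathcal S$ is the set of facets of $C_w$. This proves (1) and (2), and (3) is our description of the stars with $\rho=n$.
\end{proof}

Apply (3) to the heap formed by the components of $u$ followed by those of $u^{-1}w$. We obtain
\begin{equation}\label{eq:semistable}
 \Imag v^*(x')\le0\le\Imag v^*(x'')
 \quad\text{if }x'+x''\in C_w,\ \ x'\in M(u),\ \ x''\in M(u^{-1}w).
\end{equation}

\section{Counting chains}\label{sec:count}

\subsection{Walls}\label{sec:walls}

Put
\[
 V^\circ\defeq V\setminus\bigcup_{u<c}M(u)=V\setminus\bigcup_{s\in T_c}\ker\omega_s .
\]
Each $\omega_s(v_p)$ is a nonzero multiple of $\langle v_p,a_s\rangle$, so $v_p\in V^\circ$. The normalization of $v_p$ in the introduction asks that no $\omega_s(v_p)$ be purely imaginary.

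For $u<u'$, put $z_{u,u'}\defeq v^*\circ\pr_{u,u'}$ and define the \defn{wall}
\[
 \Wall_{u,u'}\defeq\{y\in V^\circ:\pr_{u,u'}y\in C_{u^{-1}u'}\}.
\]
If $y\in V^\circ$, then $\pr_{u,u'}y$ lies in no $M(w')$ with $w'<u^{-1}u'$. In particular, $z_{u,u'}$ is real and positive on $\Wall_{u,u'}$. Let $\Omega\subseteq V^\circ$ be the complement of all walls, and put
\[
 \Omega_0\defeq\{y\in V:\omega_s(y)\notin\Sigma\text{ for all }s\in T_c\}.
\]
The set $\Omega_0$ is star-shaped about $-v$.

\begin{lemma}\label{lem:walls}
Let $u<u'$ in $\NC$.
\begin{enumerate}
\item If $y\in\Wall_{u,u'}$ and $u<su\le u'$ with $s\in T_c$, then $\omega_s(y)\in\Sigma$. Hence $\Omega_0\subseteq\Omega$.
\item $\Real z_{u,u'}(v)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\omega_s$ vanishes on $M(s^{-1}c)\supseteq M(u)+M(u'^{-1}c)$. So $\omega_s(y)=\omega_s(\pr_{u,u'}y)$, and Corollary~\ref{cor:sector} gives (1). Since $z_{u,u'}$ is additive along chains, it suffices to prove (2) for a cover $u'=su=ut$. Then $z_{u,u'}$ has the same kernel as $\omega_s$ and takes the value $1$ at $a_t$. So $z_{u,u'}(v)=1/\omega_s(a_t)$, which has positive real part.
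\end{proof}

Call a piecewise smooth path in $V^\circ$ \defn{positive} if $\Imag z_{u,u'}$ has positive one-sided derivatives along it whenever it meets $\Wall_{u,u'}$. The arcs $\tau\mapsto e^{i\tau}y$ are positive. By Lemma~\ref{lem:walls}(2), so are the segments $\tau\mapsto y+i\tau v$ that lie in $V^\circ$.

A compact positive path $\gamma$ meets the walls only finitely often. If its endpoints lie in $\Omega$, let $\T(\gamma)$ be the unitriangular matrix indexed by $\NC$ whose $(u,u')$ entry is the number of $\gamma$-chains from $u$ to $u'$. Concatenating paths multiplies these matrices.

\subsection{A local system}

\begin{lemma}\label{lem:unique}
Let $y_0\in V^\circ$ and $u<u'$. Let $\epsilon>0$ be small, and let $y$ be sufficiently close to $y_0$. The number of chains from $u$ to $u'$ along the arc $e^{i\tau}y$, $|\tau|\le\epsilon$, is $1$ if $y_0\in\Wall_{u,u'}$, and $0$ otherwise.
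\end{lemma}

\begin{proof}
Walls are closed in $V^\circ$, so the arc meets only walls through $y_0$. If a chain exists, then $y_0$ lies on the wall of each step. It then lies on $\Wall_{u,u'}$, because $C_{w'}+C_{w''}\subseteq C_{w'w''}$ for reduced products.

Suppose that $y_0\in\Wall_{u,u'}$, and put $w\defeq u^{-1}u'$. By Theorem~\ref{thm:faces}(2), the point $\pr_{u,u'}y_0$ lies in the relative interior of a face $C_\bw$ of $C_w$. The heap $\bw$ has product $w$ because $y_0\in V^\circ$. By Theorem~\ref{thm:faces}(4), every element of a chain has the form $uw_I$ for an order ideal $I$ of $\bw$.

Put $(b_j(\tau))_j\defeq b_\bw(\pr_{u,u'}e^{i\tau}y)$. Each $b_j$ is strictly increasing on $[-\epsilon,\epsilon]$ and changes sign there. Apply Theorem~\ref{thm:faces}(3) to each step. It identifies chains with order-preserving maps $\tau\colon\bw\to(-\epsilon,\epsilon)$ such that
\[
 \bigl(b_j(\tau(j))\bigr)_{j\in J}\in K_J\qquad\text{for every fiber $J$ of $\tau$.}
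\]
Recall that $K_J$ is dual to the cone of order-preserving functions on $J$. So these are exactly the first-order conditions for $\tau$ to minimize the strictly convex function
\[
 \sum_j\int_0^{\tau(j)}b_j
\]
among order-preserving maps $\bw\to[-\epsilon,\epsilon]$. The minimizer exists and is unique. It avoids the values $\pm\epsilon$ because $b_j(-\epsilon)<0<b_j(\epsilon)$.
\end{proof}

\begin{proposition}\label{prop:flat}
The map $\T$ extends uniquely to all paths in $V^\circ$ with endpoints in $\Omega$, so as to be multiplicative, invariant under homotopy, and trivial on paths in $\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unique} and subdivision, the matrix of a rotation arc does not change when the arc is perturbed with its endpoints staying in $\Omega$. Cover $V^\circ$ by open sets $O_\alpha$, each with an angle $\theta_\alpha$ such that $e^{i\theta_\alpha}O_\alpha\subseteq\Omega$. For $y\in O_\alpha\cap O_\beta$ and $\theta_\alpha\le\theta_\beta$, take the matrix of the arc $e^{i\tau}y$, $\theta_\alpha\le\tau\le\theta_\beta$. Take its inverse for the opposite order. These matrices form a locally constant cocycle. They define a local system on $V^\circ$ that is trivialized over $\Omega$, and whose transport along rotation arcs is $\T$. Every path is homotopic to a concatenation of such arcs, their reverses, and paths in $\Omega$, which gives uniqueness.

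It remains to compare the transport with $\T$ on a short positive path meeting the walls only at $y_0$. Its chains have at most one step, so by Lemma~\ref{lem:unique} it has the same matrix as a short arc through $y_0$. Both paths start in the set of points near $y_0$ where $\Imag z_{u,u'}<0$ for all walls $\Wall_{u,u'}$ through $y_0$. This set is convex and lies in $\Omega$. The same holds at their final points, with the inequalities reversed. So their transports agree.
\end{proof}

\subsection{Monodromy}

Let $\mathcal A$ be the $\Q$-algebra of matrices $B$ that are supported on pairs $u\le u'$ and whose entry $B_{u,u'}=B(u'u^{-1})$ depends only on $u'u^{-1}$. Its product is
\[
 (BB')(w)=\sum_{w=w''w'\text{ reduced}}B(w')\,B'(w'').
\]
The \defn{zeta matrix} $\Z$, given by $\Z(w)=1$ for all $w\in\NC$, is central in $\mathcal A$. Let $\boldsymbol\pi$ be the loop $-e^{i\tau}v$, $0\le\tau\le2\pi$. It is central in $\pi_1(V^\circ,-v)$.

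\begin{proposition}\label{prop:monodromy}
The image of $\pi_1(V^\circ,-v)$ under $\T$ lies in $\mathcal A$, and $\T(\boldsymbol\pi)=\Z$.
\end{proposition}

\begin{proof}
\emph{Meridians.}
Fix $t\in T_c$. Since $C_t$ is a face of $C_c$, some complex linear form vanishes at $a_t$ and has negative real part at all other $a_s$. As $E$ is nondegenerate, there is therefore $y_t\in V$ with $\omega_t(y_t)=0$ and $\Real\omega_s(y_t)<0$ for $s\ne t$. For small $\epsilon$, the circle $y_t-\epsilon e^{i\tau}v$ is a meridian of $\ker\omega_t$ that starts in $\Omega_0$. Join it to $-v$ inside $\Omega_0$.

By Lemma~\ref{lem:walls}(1), the circle can only meet walls $\Wall_{u,tu}$ of covers $u<tu$. On such a cover $z_{u,tu}$ is a multiple of $\omega_t$, so the circle crosses each of these walls once, positively. Two such covers cannot be consecutive steps of a chain. So the matrix of this meridian is the element of $\mathcal A$ that takes the value $1$ at $1$ and at $t$, and vanishes elsewhere.

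These meridians generate $H_1(V^\circ)$. The image of $\T$ is a nilpotent group, and a subset that generates the abelianization of a nilpotent group generates the group. So the image lies in $\mathcal A$.

\emph{The full twist.}
Fix $u<u'$, and choose $y$ in the relative interior of $C_u+C_{u^{-1}u'}+C_{u'^{-1}c}$. The roots involved span $V$, so $\omega_s(y)\in\Sigma\setminus\{0\}$ for all $s$. Hence $-y\in\Omega_0$, and the loop $e^{i\tau}y$, $|\tau|\le\pi$, has matrix $\T(\boldsymbol\pi)$.

The single step from $u$ to $u'$ at time $0$ is a chain along this loop. Consider any chain from $u$ to $u'$, with times $-\pi<\tau_1<\dots<\tau_k<\pi$. Then $z_{u_{j-1},u_j}(y)$ has argument $-\tau_j$. Applying~\eqref{eq:semistable} to the first and last steps gives $\tau_1\ge0\ge\tau_k$. So $k=1$ and $\tau_1=0$, and the $(u,u')$ entry is $1$.
\end{proof}

\subsection{Completion of the proofs}

The operator $\phi\defeq\zeta^{-1}c$ fixes $v$ and sends $a_t$ to $a_{ctc^{-1}}$, so it permutes the walls. For loops $\gamma$ based at $-v$ we therefore have
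\[
 \T(\phi\gamma)=\sigma\T(\gamma),\qquad\text{where }(\sigma B)(w)\defeq B(c^{-1}wc).
\]
Here $\sigma$ is an automorphism of $\mathcal A$ that fixes $\Z$ and satisfies $\sigma^h=1$. For $g\in W$, define
\[
 \tr_g(B)\defeq\sum_{u\in\NC}\psi_g(u)\,B_{u,c}.
\]

\begin{lemma}\label{lem:trace}
For $B,B'\in\mathcal A$, we have $\tr_g(B\cdot\sigma B')=\tr_g(B'B)$.
\end{lemma}

\begin{proof}
The left side is the sum of $\psi_g(u)\,B(w')\,B'(c^{-1}w''c)$ over all reduced factorizations $c=w''w'u$. Put $\tilde w\defeq c^{-1}w''c$ and $\tilde u\defeq\tilde w^{-1}u\tilde w$. This gives a bijection onto the reduced factorizations $c=w'\tilde w\tilde u$. Since $\psi_g(\tilde u)=\psi_g(u)$, the sum becomes the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu\defeq(p-1)/h$, so that $\phi v_p=e^{2\pi i\mu}v_p$ and $e^{i\vartheta}v_p=-\phi v_p$.

\emph{The path as a loop.}
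The last ray of $\gamma_p$ is the reverse of the image of its first ray under $-\phi$. So $\gamma_p$ lies in $V^\circ$, and it is positive. Far out on either ray, all $\omega_s$ have arguments close to $\pm\pi/2$, so the path lies in $\Omega_0$ there. Truncate $\gamma_p$ at two such points, and close it up through $-v$ inside $\Omega_0$. Let $\beta\in\mathcal A$ be the matrix of this loop. By Definition~\ref{def:park},
\[
 \tr_g(\beta)=\#\{\text{fixed points of $g$ in }\Park_p(W)\}.
\]

Let $\eta$ be the initial part of the loop, from $-v$ to $v_p$. Let $\rho$ be the counterclockwise arc of angle $2\pi\mu=\vartheta+\pi$ from $v_p$ to $\phi v_p$. Rotate the last ray of $\gamma_p$ counterclockwise through the angle $\pi$. Its far end moves from the direction $iv$ through $-v$ to $-iv$, and so stays in $\Omega_0$. Thus our loop is homotopic to
\begin{equation}\label{eq:loop}
 \gamma\defeq\eta\cdot\rho\cdot(\phi\eta)^{-1}.
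\end{equation}

\emph{A cocycle.}
The product $\gamma\cdot\phi\gamma\cdots\phi^{h-1}\gamma$ telescopes to $\boldsymbol\pi^{h\mu}=\boldsymbol\pi^{p-1}$. By Proposition~\ref{prop:monodromy},
\[
 \beta\cdot\sigma\beta\cdots\sigma^{h-1}\beta=\Z^{p-1}.
\]
Since $\Z$ is unipotent, $\Z^x\defeq\exp(x\log\Z)$ is a polynomial in $x$. Its values are central in $\mathcal A$ and fixed by $\sigma$. So $B\defeq\Z^{-\mu}\beta$ satisfies $B\cdot\sigma B\cdots\sigma^{h-1}B=1$. The average
\[
 G\defeq\frac1h\sum_{j=0}^{h-1}B\cdot\sigma B\cdots\sigma^{j-1}B
\]
is unipotent and satisfies $B\cdot\sigma G=G$. Hence $\beta=\Z^\mu G\cdot\sigma(G^{-1})$, and Lemma~\ref{lem:trace} gives
\[
 \tr_g(\beta)=\tr_g(G^{-1}\Z^\mu G)=\tr_g(\Z^\mu).
\]

\emph{Interpolation.}
By Proposition~\ref{prop:fuss}, the polynomial $\tr_g(\Z^x)$ equals $(xh+1)^{\dim V^g}$ at all positive integers $x$, and therefore identically. At $x=\mu$ we obtain $p^{\dim V^g}$. This is also the character of $A_\Theta$ by~\cite{SW}.
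\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:catalan}]
Every stabilizer in $\Park_p(W)$ has the form $W_X$. Each intersection $Y$ of reflecting hyperplanes equals $V^g$ for some $g$, and $g\in W_X$ exactly when $X\subseteq Y$. By Theorem~\ref{thm:main}, exactly $p^{\dim Y}$ points have stabilizer $W_X$ with $X\subseteq Y$. By M\"obius inversion, $\chi_X(p)$ points have stabilizer $W_X$. Each orbit that contains such a point contains $[N_W(W_X):W_X]$ of them, which proves (1).

For (2), apply (1) to $X=V$ and the untwisted degree $p+h$. Since $W$ is well-generated, $\chi_V(x)=\prod_i(x-h+e_i)$ by P.~Orlik--L.~Solomon~\cite{OS}. Dividing $\chi_V(p+h)$ by $|W|=\prod_id_i$ gives $\mathrm{Cat}_p(W)$.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Small degrees}
The loop~\eqref{eq:loop} makes sense for every untwisted $p$, and our proof shows that its matrix always satisfies $\tr_g(\beta)=p^{\dim V^g}$. We used the bound $p\ge1+h/2$ only to represent this loop by a positive path. In smaller degrees the formula is therefore a signed one. Corollary~\ref{cor:catalan}(2) still supplies a set with the correct number of orbits.

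\begin{problem}
For untwisted $p<1+h/2$, assign a parabolic subgroup to each $\gamma_{p+h}$-chain from $1$ to $c$, so that the corresponding coset spaces together afford $A_\Theta$.
\end{problem}

\subsection{Rotation}
In the Fuss degrees, noncrossing parking functions also carry an action of a cyclic group of order $p-1$~\cite{ARR,Rhoades}. Multiplying $v_p$ by $e^{2\pi i\mu}$ changes our model only by conjugation by $c$. This suggests such an action in general, but we have not constructed one.

\begin{problem}
Construct bijections between the sets $\Park_p(W)$ for different scalings of $v_p$. Use them to define an action of a cyclic group of order $p-1$ that matches the grading of $A_\Theta$.
\end{problem}

\subsection{Twisted degrees}
If $\gcd(p,h)=1$ but $c^p$ is not conjugate to $c$, then no $W$-set affords $A_\Theta$. Catalan objects nevertheless exist for Coxeter groups~\cite{GLTW}.

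\begin{problem}
For non-real well-generated groups and these degrees, find noncrossing objects counted by $\dim A_\Theta^W$.
\end{problem}

\end{document}
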